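\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{rema}[prop]{Remark}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{The Plateau problem with a single mean convex barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M.~Gromov has asked whether the boundary of a compact hypersurface with mean curvature at least $n-1$ in a complete Riemannian $n$-manifold also bounds a stable hypersurface with constant mean curvature $n-1$. We show that it does. Under a lower bound for the scalar curvature, this gives the estimates for the hyperspherical radius ($n\leq 7$) and the filling radius ($n=3$) of the boundary that he anticipated. We also answer his next question, in the negative: already in $\R^n$, the least area filling of such a boundary can have points arbitrarily far from it. To prove the existence result, we let competitors cross the barrier, record the region they sweep out by an integer-valued function, and constrain only the sign of this function.
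\end{abstract}
\maketitle

\section{Introduction}

Stable hypersurfaces with constant mean curvature, or $\mu$-bubbles, are a basic tool in the study of scalar curvature. They are usually found by minimizing area minus a multiple of volume in a region that is enclosed by barriers. A hypersurface with boundary encloses no region, and it is not clear that it can serve as a barrier by itself.

In his essay on mean convex domains, M.~Gromov raises two questions about this situation \cite[\S2, Remarks and Conjectures (c) and (d)]{Gromov}. Suppose that a closed submanifold $\Gamma$ of codimension two in a complete $n$-manifold of bounded geometry, such as $\R^n$, bounds a co-oriented hypersurface with mean curvature at least $n-1$.
\begin{itemize}
\item[(c)] Does $\Gamma$ bound a stable hypersurface with constant mean curvature $n-1$?
\item[(d)] Does the least area filling of $\Gamma$ stay within a distance of $\Gamma$ that is controlled by the lower bounds for the mean curvature and for the ambient scalar curvature?
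\end{itemize}
He notes that a positive answer to (c) would lead to filling estimates in manifolds with scalar curvature bounded below. He also names the obstacle: the sought hypersurface may intersect the given one away from $\Gamma$. To our knowledge, both questions have remained open. We show that the answer to (c) is yes and that the answer to (d) is no.

Let $(M,g)$ be a connected, complete, oriented Riemannian manifold without boundary of dimension $n\geq3$. Given a hypersurface $\Sigma\subset M$ with unit normal $\nu(\Sigma)$, we write $h(\Sigma)$ for its second fundamental form and $H(\Sigma)=\dv_\Sigma\nu(\Sigma)$ for its mean curvature. Thus the unit sphere of $\R^n$ with its outward normal has mean curvature $n-1$. Let $\mu>0$. A \emph{$\mu$-barrier} is a compact smooth embedded hypersurface $\Sigma_0\subset M$ with nonempty boundary $\Gamma$ and a unit normal such that $H(\Sigma_0)\geq\mu$.

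A \emph{stable $\mu$-bubble spanning $\Gamma$} is an integer multiplicity rectifiable $(n-1)$-current $T$ of finite mass $\M(T)$ with $\partial T=[\Gamma]$ that has the following two properties.
\begin{itemize}
\item[$\circ$] Outside a relatively closed set of Hausdorff dimension at most $n-8$, which is empty if $n\leq7$, the set $\spt T\setminus\Gamma$ is a smooth embedded hypersurface $\Sigma$. The multiplicity of $T$ is locally constant on $\Sigma$, and $H(\Sigma)=\mu$ for the normal induced by $T$.
\item[$\circ$] For every $\varphi\in C^\infty_c(\Sigma)$,
\begin{equation}\label{stability}
\int_\Sigma|\nabla\varphi|^2\geq\int_\Sigma\big(|h(\Sigma)|^2+\operatorname{Ric}(\nu(\Sigma),\nu(\Sigma))\big)\,\varphi^2.
\end{equation}
\end{itemize}
We say that $T$ is \emph{minimizing in} an open set $U\subset M$ if
\begin{equation}\label{minimizing}
\M(T)\leq\M(T+\partial[v])-\mu\int_M v
\end{equation}
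for every integer-valued function $v$ of bounded variation with compact support in $U$. Our conventions are collected in Appendix \ref{app:BV}.

Our main result answers question (c).

\begin{thm}\label{main}
Let $\Sigma_0\subset M$ be a $\mu$-barrier with boundary $\Gamma$. There is a stable $\mu$-bubble $T$ spanning $\Gamma$ with $\M(T)\leq|\Sigma_0|$ that is minimizing in a neighborhood of every point of $M$. If $M$ has bounded sectional curvature and positive injectivity radius, then $\spt T$ is compact.
\end{thm}

\begin{rema}
In Theorem \ref{main}, the boundary is attained in the sense of currents. We prove smoothness up to $\Gamma$ only in Euclidean space, where the required boundary regularity theory is available to us. The estimates in Theorem \ref{radius} do not depend on it.
\end{rema}

\begin{coro}\label{euclidean}
Let $3\leq n\leq7$ and let $\Gamma\subset\R^n$ be the connected boundary of a $\mu$-barrier. For every $\mu'\in(0,\mu]$, $\Gamma$ is the boundary of a compact smooth embedded stable hypersurface with constant mean curvature $\mu'$.
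\end{coro}

In particular, if a closed curve in $\R^3$ bounds a compact embedded surface with constant mean curvature $\mu>0$, then it bounds a stable one for every smaller positive value.

Next, we carry out the application that M.~Gromov had in mind. We write $R(M)$ for the scalar curvature of $M$.

\begin{thm}\label{radius}
Let $3\leq n\leq7$ and let $\Gamma\subset M$ be the boundary of a $\mu$-barrier. Suppose that
$$R(M)+\frac{n}{n-1}\,\mu^2\geq\kappa$$
for some constant $\kappa>0$.
\begin{itemize}
\item[(i)] Let $f:\Gamma\to\{y\in\R^{n-1}:|y|=\rho\}$ be a map of nonzero degree with $|f(x)-f(x')|\leq\dist_M(x,x')$ for all $x,x'\in\Gamma$. Then
$$\rho\leq\frac{\pi\,(n-1)^{3/2}}{\sqrt{n\,\kappa}}.$$
\item[(ii)] If $n=3$, then $\Gamma$ bounds an integral current that is supported within distance $2\,\pi\sqrt{2/(3\,\kappa)}$ of $\Gamma$.
\end{itemize}
\end{thm}

\begin{rema}
If $R(M)\geq0$ and $\mu=n-1$, the bounds are $\pi\,(n-1)/n$ in (i) and $2\,\pi/3$ in (ii). We do not claim that they are optimal. M.~Gromov also mentions bounds for the filling volume, which we do not address.
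\end{rema}

Finally, we answer question (d).

\begin{thm}\label{counterexample}
Let $n\geq3$ and $L>0$. There are an embedded $(n-1)$-sphere $S\subset\R^n$ with $H(S)\geq n-1$ and a smooth closed $(n-1)$-disk $\Sigma_0\subset S$ with the following property. The support of every mass minimizing integral current with boundary $[\partial\Sigma_0]$ contains a point whose distance from $\partial\Sigma_0$ is greater than $L$.
\end{thm}

\subsection*{Outline of related results}
The classical existence theorems for the Plateau problem with constant mean curvature assume either that $\Gamma$ lies in a domain whose entire boundary is a barrier, as in the work of S.~Hildebrandt \cite{Hildebrandt}, or that $\Gamma$ spans small area, as in the work of H.~Wente \cite{Wente} and K.~Steffen \cite{Steffen}. F.~Duzaar and K.~Steffen \cite{DS2} have developed such criteria for currents in Riemannian manifolds. For locally convex hypersurfaces of constant Gauss curvature, B.~Guan and J.~Spruck \cite{GuanSpruck} have obtained existence from a single barrier with the same boundary.

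In $\R^n$, M.~Gromov \cite[\S1]{Gromov} shows by the maximum principle that the connected boundary of an $(n-1)$-barrier bounds within distance $1$ of itself. His estimates under a scalar curvature bound in \cite[\S2]{Gromov} require $\Gamma$ to lie on the boundary of a compact domain, with a condition on the mean curvature of all of this boundary. Theorem \ref{radius} requires no such domain. Other problems from \cite{Gromov} have recently been taken up in \cite{Ge,Slab}.

\subsection*{Outline of our approach}
Following \cite{DS1,DS2}, we describe a competitor by an integer-valued function $q$. The competitor is $T_q=[\Sigma_0]-\partial[q]$, and $q(x)$ counts, with sign, how often $x$ is swept over as $\Sigma_0$ is moved to $T_q$ against its normal. The natural energy
$$E(q)=\M(T_q)+\mu\int_M q$$
is not bounded below in general. We minimize it subject to the constraint $q\geq0$, which makes it coercive.

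This constraint does not keep $T_q$ from crossing $\Sigma_0$. Heuristically, in the cyclic covering of $M\setminus\Gamma$ that is dual to $\Sigma_0$, the competitor has to stay below one lift of $\Sigma_0$ and may pass through the lifts that lie further down. Coverings have been used in the Plateau problem for minimal surfaces by K.~Brakke \cite{Brakke} and by S.~Amato, G.~Bellettini, and M.~Paolini \cite{ABP}.

The main point is that the constraint is locally inactive, even at points of $\Gamma$ and even where $H(\Sigma_0)=\mu$. We show this by a lattice inequality and the local calibrations constructed in Lemma \ref{calibration}. Truncating competitors by means of a calibration is a standard device; see, e.g., \cite[Lemma 16]{EK} for a version with capillary boundary. Regularity then follows from known results, and stability follows from variations to one side. Theorem \ref{radius} is obtained by inserting \eqref{stability} into known inequalities for positive scalar curvature.

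For Theorem \ref{counterexample}, we cover most of a large sphere by small balls. The boundary of the covered region bounds a union of small caps. However, it is cheaper to fill it with the uncovered region, and we arrange that this region contains a large disk.

\section{Local calibrations}

Throughout this section and the next two, $\Sigma_0\subset M$ is a $\mu$-barrier with boundary $\Gamma$. Our first aim is to extend $\nu(\Sigma_0)$, near each point, to a vector field whose divergence is at least $\mu$. The extension has to be defined on both sides of $\Sigma_0$ and all the way around $\Gamma$.

\begin{lem}\label{calibration}
Every $p\in M$ has an open neighborhood $U$ that carries a Lipschitz vector field $\xi$ such that
\begin{itemize}
\item[$\circ$] $|\xi|\leq1$ in $U$,
\item[$\circ$] $\xi=\nu(\Sigma_0)$ on $\Sigma_0\cap U$, and
\item[$\circ$] $\dv\xi\geq\mu$ almost everywhere in $U$.
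\end{itemize}
\end{lem}

\begin{proof}
If $p\notin\Sigma_0$, choose coordinates centered at $p$ and let $\xi=2\,\mu\,x_1\,\partial_1$. Since $\dv\xi=2\,\mu+O(|x|)$, every sufficiently small neighborhood of $p$ will do.

Let $p\in\Sigma_0$. If $p\in\Gamma$, we first extend $\Sigma_0$ smoothly across $\Gamma$ near $p$, with no condition on the mean curvature of the extension. We choose Fermi coordinates centered at $p$ such that $x_n$ is the signed distance from the hypersurface and $\partial_n=\nu(\Sigma_0)$ on $\Sigma_0$. We may arrange that, near $p$,
$$\Sigma_0=\{x_n=0\}\ \text{ if }p\notin\Gamma\qquad\text{and}\qquad\Sigma_0=\{x_n=0,\ x_1\leq0\}\ \text{ if }p\in\Gamma.$$
Let $\delta=|x_n|$ in the first case and $\delta=|x_n|+\max\{x_1,0\}$ in the second. The function $\dv\partial_n$ is smooth and equal to $H(\Sigma_0)$ on $\Sigma_0$. Hence there is $C>0$ such that
$$\dv\partial_n\geq\mu-C\,\delta$$
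near $p$.

Let $X=(C+1)\,x_2\,\partial_2$. Since $n\geq3$, the function $\delta$ does not depend on $x_2$, and $X$ is orthogonal to $\partial_n$. Consequently,
$$\dv(\delta\,X)=\delta\,\dv X=(C+1+O(|x|))\,\delta.$$
We define
$$\xi=\lambda\,(\partial_n+\delta\,X)\qquad\text{where}\qquad\lambda=(1+\delta^2\,|X|^2)^{-1/2}.$$
This is a Lipschitz unit vector field that agrees with $\nu(\Sigma_0)$ on $\Sigma_0$. Using that $\delta=O(|x|)$ and $X=O(|x|)$, we have
$$|1-\lambda|+|\nabla\lambda|=O(\delta\,|x|^2)$$
almost everywhere. It follows that $\dv\xi\geq\mu+(1+O(|x|))\,\delta$, which is at least $\mu$ near $p$.
\end{proof}

\section{Minimizing the energy}

The space $BV(M;\Z)$ is introduced in Appendix \ref{app:BV}. Given $q\in BV(M;\Z)$, let
$$T_q=[\Sigma_0]-\partial[q]\qquad\text{and}\qquad E(q)=\M(T_q)+\mu\int_Mq.$$
Then $\partial T_q=[\Gamma]$. As a vector-valued measure,
\begin{equation}\label{measure}
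T_q=\nu(\Sigma_0)\,\mathcal{H}^{n-1}|_{\Sigma_0}+Dq.
\end{equation}
In this section, we minimize $E$ among nonnegative functions and show that a minimizer satisfies \eqref{minimizing} locally.

\begin{lem}\label{existence}
There is a nonnegative $q\in BV(M;\Z)$ such that $E(q)\leq E(q')$ for every nonnegative $q'\in BV(M;\Z)$. Moreover, $\M(T_q)\leq|\Sigma_0|$.
\end{lem}

\begin{proof}
Let $\{q_k\}_{k=1}^\infty$ be a minimizing sequence with $E(q_k)\leq E(0)=|\Sigma_0|$. Both terms of $E(q_k)$ are nonnegative. In view of \eqref{measure},
$$\mu\int_Mq_k\leq|\Sigma_0|\qquad\text{and}\qquad|Dq_k|(M)\leq2\,|\Sigma_0|.$$
A subsequence converges in $L^1_{loc}(M)$ and almost everywhere to a nonnegative integer-valued function $q$. By Fatou's lemma and the lower semicontinuity of total variation, $q\in BV(M;\Z)$ and $E(q)\leq\liminf_{k\to\infty}E(q_k)$. Finally, $\M(T_q)\leq E(q)\leq|\Sigma_0|$.
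\end{proof}

\begin{lem}\label{lattice}
For every $w\in BV(M;\Z)$,
$$E(\max\{w,0\})+E(\min\{w,0\})\leq E(w)+E(0).$$
\end{lem}

\begin{proof}
The volume terms on the two sides agree, so it suffices to compare the masses.

Let $J$ be the union of $\Sigma_0$ and the jump set of $w$. We orient $J$ by a Borel unit normal $\nu$ with $\nu=\nu(\Sigma_0)$ on $\Sigma_0$. Let $a$ and $b$ be the traces of $w$ on $J$ as in \eqref{jump}. Let $\theta=1$ on $\Sigma_0$ and $\theta=0$ elsewhere, and put
$$s=\max\{b,0\}-\max\{a,0\}\qquad\text{and}\qquad t=\min\{b,0\}-\min\{a,0\}.$$
Then $s+t=b-a$ and $s\,t\geq0$. By \eqref{measure} and \eqref{jump}, the masses of $T_{\max\{w,0\}}$, $T_{\min\{w,0\}}$, $T_w$, and $T_0$ are the integrals over $J$ of
$$|\theta+s|,\qquad|\theta+t|,\qquad|\theta+s+t|,\qquad\text{and}\qquad|\theta|,$$
respectively. A convex function $\phi:\R\to\R$ satisfies $\phi(s)+\phi(t)\leq\phi(s+t)+\phi(0)$ whenever $s\,t\geq0$. We apply this with $\phi(r)=|\theta+r|$ and integrate over $J$.
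\end{proof}

\begin{prop}\label{local}
Let $q$ be as in Lemma \ref{existence} and let $U$ be as in Lemma \ref{calibration}. Then $T_q$ is minimizing in $U$.
\end{prop}

\begin{proof}
Let $v\in BV(M;\Z)$ have compact support in $U$ and put $w=q-v$. Since $T_w=T_q+\partial[v]$, inequality \eqref{minimizing} is equivalent to $E(q)\leq E(w)$.

Let $r=\min\{w,0\}$. As $q\geq0$, the function $r$ has compact support in $U$. We test \eqref{measure} with the vector field $\xi$ from Lemma \ref{calibration} and integrate by parts. Using that $r\leq0$, we find
\begin{align*}
\M(T_r)&\geq|\Sigma_0\setminus U|+\int_U\langle\xi,dT_r\rangle\\
&=|\Sigma_0|-\int_Ur\,\dv\xi\\
&\geq|\Sigma_0|-\mu\int_Mr.
\end{align*}
That is, $E(r)\geq E(0)$. By Lemma \ref{lattice} and the minimality of $q$,
$$E(w)\geq E(\max\{w,0\})+E(r)-E(0)\geq E(\max\{w,0\})\geq E(q).\qedhere$$
\end{proof}

\section{Regularity and stability of minimizers}

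We fix $q$ as in Lemma \ref{existence} and abbreviate $T=T_q$. It remains to verify the two properties in the definition of a stable $\mu$-bubble.

\begin{prop}\label{regular}
Outside a relatively closed set of Hausdorff dimension at most $n-8$, which is empty if $n\leq7$, the set $\spt T\setminus\Gamma$ is a smooth embedded hypersurface $\Sigma$. The multiplicity of $T$ is locally constant on $\Sigma$, and $H(\Sigma)=\mu$ for the normal induced by $T$.
\end{prop}

\begin{proof}
Let $p\in M\setminus\Gamma$. By Proposition \ref{local}, $T$ is minimizing in a small ball $B\subset M\setminus\Gamma$ around $p$. Shrinking $B$, we may assume that $[\Sigma_0]=\partial[k_0]$ in $B$, where $k_0$ is either zero or the indicator function of the side of $\Sigma_0$ that $\nu(\Sigma_0)$ points out of. With $k=k_0-q$, we have $T=\partial[k]$ in $B$.

Given $j\in\Z$, let $\Omega_j=\{x\in B:k(x)\geq j\}$. By the coarea formula, in $B$,
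\begin{equation}\label{coarea}
T=\sum_{j\in\Z}\partial[\Omega_j]\qquad\text{and}\qquad|Dk|(B)=\sum_{j\in\Z}P(\Omega_j;B),
\end{equation}
where $P$ denotes perimeter. Let $\Omega\subset B$ be a set of finite perimeter that differs from $\Omega_j$ only within a compact subset of $B$. We apply \eqref{minimizing} with $v=1_\Omega-1_{\Omega_j}$. By \eqref{coarea}, the mass of $T+\partial[v]$ in $B$ is at most $P(\Omega;B)+\sum_{i\neq j}P(\Omega_i;B)$. Therefore,
$$P(\Omega_j;B)-\mu\,|\Omega_j|\leq P(\Omega;B)-\mu\,|\Omega|.$$

Thus Lemma \ref{interior} applies to each $\Omega_j$. By its density estimate and \eqref{coarea}, only finitely many of the boundaries $\partial\Omega_j$ meet a given compact subset of $B$. The union of their singular sets is therefore closed in $B$ and has the asserted size.

Suppose that $i<j$ and that $x$ is a regular point of both $\partial\Omega_i$ and $\partial\Omega_j$. Since $\Omega_j\subset\Omega_i$, the two hypersurfaces touch at $x$ and have the same outward normal there. Both have mean curvature $\mu$. By the strong maximum principle, they coincide near $x$. In view of \eqref{coarea}, this completes the proof.
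\end{proof}

\begin{prop}\label{stable}
The hypersurface $\Sigma$ satisfies \eqref{stability}.
\end{prop}

\begin{proof}
Assume first that $\varphi\in C^\infty_c(\Sigma)$ is nonnegative. Let $W\subset\Sigma$ be a compact smooth domain whose interior contains the support of $\varphi$. For $s>0$ small, let
$$W_s=\{\exp_x(-s\,\varphi(x)\,\nu(\Sigma)(x)):x\in W\}$$
and let $Q_s$ be the region between $W$ and $W_s$. The function $q_s=q+1_{Q_s}$ is nonnegative, and $T_{q_s}=T-[W]+[W_s]$. The multiplicity of $T$ on $W$ is at least one, so that
$$\M(T_{q_s})\leq\M(T)-|W|+|W_s|.$$
Using the minimality of $q$, that $H(\Sigma)=\mu$, and the formulas for the first and second variation of area and volume, we obtain
\begin{align*}
0&\leq|W_s|-|W|+\mu\,|Q_s|\\
&=\frac{s^2}{2}\int_\Sigma\Big(|\nabla\varphi|^2-\big(|h(\Sigma)|^2+\operatorname{Ric}(\nu(\Sigma),\nu(\Sigma))\big)\,\varphi^2\Big)+o(s^2).
\end{align*}
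This proves \eqref{stability} for nonnegative $\varphi$.

In general, neither side of \eqref{stability} changes when $\varphi$ is replaced by $|\varphi|$. Moreover, $|\varphi|$ is the limit in $W^{1,2}$ of nonnegative smooth functions that are supported in a fixed compact set. This gives the general case.
\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{euclidean}}

\begin{proof}[Proof of Theorem \ref{main}]
Let $q$ be as in Lemma \ref{existence} and let $T=T_q$. Then $\M(T)\leq|\Sigma_0|$. By Propositions \ref{local}, \ref{regular}, and \ref{stable}, $T$ is a stable $\mu$-bubble spanning $\Gamma$ that is minimizing near every point.

By \eqref{coarea} and Lemma \ref{interior}, the varifold associated with $T$ has generalized mean curvature bounded by $\mu$ in $M\setminus\Gamma$. Suppose that $M$ has bounded sectional curvature and positive injectivity radius. By the monotonicity formula, there is $c>0$ such that $T$ has mass at least $c$ in the unit ball around each $x\in\spt T$ with $\dist_M(x,\Gamma)>1$. Since $\M(T)<\infty$, it follows that $\spt T$ is bounded. As $M$ is complete, $\spt T$ is compact.
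\end{proof}

\begin{proof}[Proof of Corollary \ref{euclidean}]
A $\mu$-barrier is also a $\mu'$-barrier. Let $T$ be the stable $\mu'$-bubble provided by Theorem \ref{main}. Its support is compact, and it is smooth away from $\Gamma$. Since $T$ is minimizing near every point of $\Gamma$, Lemma \ref{boundary} applies. The two alternatives there are mutually exclusive, and each holds on an open subset of $\Gamma$. As $\Gamma$ is connected, the same alternative holds at all points of $\Gamma$.

Under the first alternative, $\spt T$ is a compact smooth embedded hypersurface with boundary $\Gamma$.

Under the second alternative, consider the component of $\spt T\setminus\Gamma$ that adjoins $\Gamma$ on the side of higher multiplicity. Because the multiplicity is constant on this component, it does not adjoin $\Gamma$ on the other side. Its closure is therefore a compact smooth embedded hypersurface with boundary $\Gamma$.

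In both cases, the hypersurface has mean curvature $\mu'$ and satisfies \eqref{stability}.
\end{proof}

\section{Fillings under a lower bound for the scalar curvature}

Here, we work under the hypotheses of Theorem \ref{radius}. Let $T$ be the stable $\mu$-bubble provided by Theorem \ref{main}. Since $n\leq7$, the hypersurface $\Sigma=\spt T\setminus\Gamma$ is smooth and relatively closed in $M\setminus\Gamma$. By the Gauss equation and the inequality $|h(\Sigma)|^2\geq\mu^2/(n-1)$,
\begin{equation}\label{gauss}
|h(\Sigma)|^2+\operatorname{Ric}(\nu(\Sigma),\nu(\Sigma))=\frac12\,\big(R(M)-R(\Sigma)+\mu^2+|h(\Sigma)|^2\big)\geq\frac12\,(\kappa-R(\Sigma)).
\end{equation}

The following construction goes back to D.~Fischer-Colbrie and R.~Schoen \cite{FCS} and to M.~Gromov and H.~B.~Lawson \cite{GL}.

\begin{lem}\label{warped}
Let $W\subset\Sigma$ be a compact connected smooth domain with nonempty boundary. There is a positive smooth function $u$ on the interior $W^\circ$ such that the metric $g|_\Sigma+u^2\,dt^2$ on $W^\circ\times\R$ has scalar curvature at least $\kappa$.
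\end{lem}

\begin{proof}
Let $u>0$ be a first Dirichlet eigenfunction of $-\Delta+\frac12\,(R(\Sigma)-\kappa)$ on $W$. By \eqref{stability} and \eqref{gauss}, its eigenvalue is nonnegative. The scalar curvature of the warped product is therefore $R(\Sigma)-2\,u^{-1}\Delta u\geq\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{radius}]
(i) Define $F:M\to\R^{n-1}$ by
$$F_i(x)=\min\{f_i(x')+\dist_M(x,x'):x'\in\Gamma\}.$$
Each $F_i$ is $1$-Lipschitz, and $F=f$ on $\Gamma$. Since $F_i\geq\dist_M(\,\cdot\,,\Gamma)-\rho$, the map $F$ is proper. The current $F_\#T$ has finite mass and boundary $f_\#[\Gamma]$. By the constancy theorem,
\begin{equation}\label{degree}
F_\#T=\deg(f)\,[\{y\in\R^{n-1}:|y|<\rho\}].
\end{equation}

Let $0<a<\rho/\sqrt{n-1}$ and $I=[-a,a]^{n-1}$. The set $F^{-1}(I)$ is compact and disjoint from $\Gamma$. Hence $\Sigma\cap F^{-1}(I)$ lies in the interior of a compact smooth domain of $\Sigma$. Let $W_1,\dots,W_\ell$ be the components of this domain, and let $\theta_j$ be the multiplicity of $T$ on $W_j$.

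Let $\Pi:\R^{n-1}\to I$ be the nearest point projection. Then $\Pi\circ F$ maps $(W_j,\partial W_j)$ to $(I,\partial I)$, with some degree $m_j$. By \eqref{degree},
$$\sum_{j=1}^\ell\theta_j\,m_j=\deg(f)\neq0.$$
We fix $W=W_j$ with $m_j\neq0$. In particular, $\partial W\neq\emptyset$. We equip $W^\circ\times\R$ with the metric from Lemma \ref{warped}.

Let $K\subset W^\circ$ be a compact neighborhood of $W\cap F^{-1}(I)$. Given $b>0$, choose a compact smooth domain $V\subset K\times\R$ whose interior contains $(W\cap F^{-1}(I))\times[-b,b]$. The map
$$\Phi(x,t)=\big(\Pi(F(x)),\,\max\{-b,\min\{t,b\}\}\big)$$
sends $\partial V$ to the boundary of the box $I\times[-b,b]$ and has nonzero degree. Passing to a component, we may assume that $V$ is connected.

The preimages of the first $n-1$ pairs of opposite faces are at least $2\,a$ apart, because the functions $F_i$ are $1$-Lipschitz. The preimages of the last pair are at least $2\,b\,\min_Ku$ apart. Applying Lemma \ref{cube} and letting $b\to\infty$, we obtain
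$$\frac{n-1}{4\,a^2}\geq\frac{n\,\kappa}{4\,\pi^2\,(n-1)}.$$
We let $a\to\rho/\sqrt{n-1}$ to conclude.

(ii) Let $T'$ be the restriction of $T$ to the noncompact components of $\Sigma$. The difference $T-T'$ is a sum of cycles that converges in mass. Hence $\partial T'=[\Gamma]$.

Let $r_0=2\,\pi\sqrt{2/(3\,\kappa)}$. Suppose that $x$ lies in a noncompact component of $\Sigma$ and that $\dist_M(x,\Gamma)>r>r_0$. The closed intrinsic ball of $\Sigma$ with center $x$ and radius $r$ is compact. It therefore lies in the interior of a compact connected smooth domain $W\subset\Sigma$, and $\partial W\neq\emptyset$. By \eqref{stability} and \eqref{gauss}, Lemma \ref{inradius} applies with $c=\kappa/2$. It gives $\dist_W(x,\partial W)\leq r_0$, which is impossible. Thus $T'$ is supported within distance $r_0$ of $\Gamma$.
\end{proof}

\section{Fillings of least area}

This section is independent of the previous ones. We denote the unit sphere of $\R^n$ by $\mathbb{S}$ and its area by $\omega$.

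\begin{proof}[Proof of Theorem \ref{counterexample}]
Fix $p\in\mathbb{S}$. Choose $\delta\in(0,1/10)$, depending only on $n$, such that
$$(1-2\,\delta)^{n-1}\geq\frac34\qquad\text{and}\qquad|\{x\in\mathbb{S}:|x-p|\leq6\,\delta\}|\leq\frac{\omega}{8}.$$
Consider the connected open set
$$N=\{x\in\R^n:\big||x|-1\big|<\delta\text{ and }|x-p|>5\,\delta\}.$$
Let $0<\varepsilon<\delta$. By the Vitali covering theorem, there are disjoint closed balls $B_1,\dots,B_\ell\subset N$, with centers on $\mathbb{S}$ and radii at most $\varepsilon$, such that $G=\mathbb{S}\cap(B_1\cup\dots\cup B_\ell)$ satisfies
$$|G|\geq\frac34\,\omega.$$
Let $D$ be the union of the caps $\{x\in\partial B_i:|x|\geq1\}$. With the outward orientations of $\partial B_i$ and of $\mathbb{S}$, we have $\partial[D]=\partial[G]$.

We now make this configuration connected. Using Lemma \ref{tubes}, we join the spheres $\partial B_i$ by thin tubes in $N$ in the pattern of a tree, attaching the tubes away from $D$. The result is an embedded sphere $S\subset N$ that contains $D$ and satisfies
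$$H(S)\geq\frac{n-1}{2\,\varepsilon}.$$
For each tube, we join the two corresponding caps by a thin band in $S$ that runs through this tube. We may choose the union $A$ of these bands such that $|A|\leq\omega/16$ and such that $\Sigma_0=D\cup A$ is a smooth disk. Let $\Gamma=\partial\Sigma_0$. Then $\Gamma\subset N$ and
$$[\Gamma]=\partial[G]+\partial[A].$$

The current $[G]-[\mathbb{S}]+[A]$ has boundary $[\Gamma]$ and mass at most $5\,\omega/16$. On the other hand, let $T$ be an integral current with $\partial T=[\Gamma]$ that is supported within distance $\delta$ of $\Gamma$. Then $T-[A]$ has boundary $\partial[G]$ and is supported in
$$\{x\in\R^n:\big||x|-1\big|\leq2\,\delta\text{ and }|x-p|\geq4\,\delta\}.$$
On this set, the radial projection $\Pi(x)=x/|x|$ omits the value $p$, and $|D\Pi|\leq(1-2\,\delta)^{-1}$. Hence $\Pi_\#(T-[A])-[G]$ is an $(n-1)$-cycle in $\mathbb{S}$ whose support misses $p$. By the constancy theorem, it vanishes. Consequently,
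$$\M(T)\geq(1-2\,\delta)^{n-1}\,|G|-|A|\geq\frac{9}{16}\,\omega-\frac{1}{16}\,\omega=\frac{\omega}{2}.$$
So $T$ does not minimize mass.

We have shown that every mass minimizing current with boundary $[\Gamma]$ has a point of its support at distance greater than $\delta$ from $\Gamma$. After scaling by $1/(2\,\varepsilon)$, the sphere $S$ has mean curvature at least $n-1$, and this distance is greater than $\delta/(2\,\varepsilon)$. It suffices to take $\varepsilon\leq\delta/(2\,L)$.
\end{proof}

\appendix

\section{Currents and integer-valued functions}\label{app:BV}

We refer to \cite{AFP,Simon} for the material in this appendix. We write $BV(M;\Z)$ for the set of integer-valued functions $q\in L^1(M)$ whose derivative $Dq$ is a finite measure. This set is closed under taking maxima and minima.

Let $J$ be a countably $(n-1)$-rectifiable Borel set that contains the jump set of $q$, oriented by a Borel unit normal $\nu$. Let $b$ be the trace of $q$ on the side of $J$ that $\nu$ points into, and let $a$ be the trace on the other side. Because $q$ takes integer values, $Dq$ consists of its jump part only:
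\begin{equation}\label{jump}
Dq=(b-a)\,\nu\,\mathcal{H}^{n-1}|_J.
\end{equation}

Using the metric and the orientation of $M$, we identify $(n-1)$-currents of finite mass with vector-valued measures. A hypersurface $\Sigma$ with unit normal $\nu(\Sigma)$ defines the current $[\Sigma]=\nu(\Sigma)\,\mathcal{H}^{n-1}|_\Sigma$, and mass is total variation. A function $q\in BV(M;\Z)$ defines an $n$-current $[q]$ with $\partial[q]=-Dq$. In particular, the boundary of a set is oriented by its outward normal.

\section{Regularity of minimizers}

The first lemma is the standard interior regularity theory; see \cite[Part III]{Maggi} and, for Riemannian manifolds, \cite{Morgan}.

\begin{lem}\label{interior}
Let $B\subset M$ be open. Suppose that $\Omega\subset B$ minimizes $P(\,\cdot\,;B)-\mu\,|\cdot|$ with respect to compactly supported modifications, and let $\partial\Omega$ denote the support of its perimeter measure in $B$. Outside a relatively closed set of Hausdorff dimension at most $n-8$, which is empty if $n\leq7$, $\partial\Omega$ is a smooth embedded hypersurface with mean curvature $\mu$ with respect to the outward normal. The associated varifold has generalized mean curvature bounded by $\mu$. Moreover, $P(\Omega;B_r(x))\geq c\,r^{n-1}$ for $x\in\partial\Omega$ and $0<r<r_0$, where $c,\,r_0>0$ are locally uniform in $x\in B$ and do not depend on $\Omega$.
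\end{lem}

The second lemma is the theorem of F.~Duzaar and K.~Steffen \cite{DS1}, combined with elliptic regularity. It extends the boundary regularity theorem of R.~Hardt and L.~Simon \cite{HardtSimon}.

\begin{lem}\label{boundary}
Let $\Gamma\subset\R^n$ be a smooth closed oriented submanifold of codimension two. Let $T$ be an integral current with $\partial T=[\Gamma]$ that satisfies \eqref{minimizing} in a neighborhood of $p\in\Gamma$. Then, near $p$, one of the following holds.
\begin{itemize}
\item[$\circ$] $\spt T$ is a smooth embedded hypersurface with boundary $\Gamma$, and $T$ has multiplicity one.
\item[$\circ$] $\spt T$ is a smooth embedded hypersurface without boundary that contains $\Gamma$, and the multiplicities of $T$ on the two sides of $\Gamma$ differ by one.
\end{itemize}
\end{lem}

\section{Distance estimates for positive scalar curvature}

The following is the cube inequality of M.~Gromov \cite{FourLectures}; see also \cite{WXY}.

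\begin{lem}\label{cube}
Let $V$ be a compact connected oriented Riemannian manifold with boundary, of dimension $n\leq7$ and with scalar curvature at least $\kappa>0$. Let $\Phi:(V,\partial V)\to([-1,1]^n,\partial[-1,1]^n)$ be a continuous map of nonzero degree. Let $d_i$ be the distance between the parts of $\partial V$ that are mapped to the $i$-th pair of opposite faces. Then
$$\sum_{i=1}^n\frac{1}{d_i^2}\geq\frac{n\,\kappa}{4\,\pi^2\,(n-1)}.$$
\end{lem}

The next estimate rests on an argument of R.~Schoen and S.-T.~Yau \cite{SchoenYau}; see H.~Rosenberg \cite{Rosenberg} for its use on stable surfaces with constant mean curvature.

\begin{lem}\label{inradius}
Let $W$ be a compact connected Riemannian surface with nonempty boundary. Suppose that, for some $c>0$,
$$\int_W\Big(|\nabla\varphi|^2+\frac12\,R(W)\,\varphi^2\Big)\geq c\int_W\varphi^2$$
for all $\varphi\in C^\infty_c(W^\circ)$. Then every point of $W$ lies within distance $2\,\pi/\sqrt{3\,c}$ of $\partial W$.
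\end{lem}

\section{Connected sums}

The following construction is well known; cp.~\cite{LawsonMichelsohn} and \cite[\S5]{Gromov}. We include the argument to account for the lower bound on the mean curvature.

\begin{lem}\label{tubes}
Let $n\geq3$ and let $B_1,\dots,B_\ell\subset\R^n$ be disjoint closed balls with $H(\partial B_i)>\Lambda>0$. Consider finitely many disjoint smooth embedded arcs that join these balls, leave them along straight normal segments, and otherwise avoid them. The spheres $\partial B_i$ can be joined by tubes along these arcs such that the resulting hypersurface is smooth, embedded, and has mean curvature greater than $\Lambda$. All modifications take place in a prescribed neighborhood of the arcs.
\end{lem}

\begin{proof}
Near an endpoint of an arc, we write the sphere, of radius $\rho$ say, as the graph of a radial function $w(r)$ over its tangent plane, with the outward normal pointing up. The mean curvature of a radial graph is $r^{2-n}\,\Psi'(r)$ where
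$$\Psi=-\frac{r^{n-2}\,w'}{\sqrt{1+w'^2}}.$$
For the sphere, $\Psi=r^{n-1}/\rho$.

Fix $\Lambda'$ with $\Lambda<\Lambda'<(n-1)/\rho$ and a small radius $r_0>0$. For every sufficiently small $\eta>0$, we can change $\Psi$ on $(0,r_0)$ such that $\Psi'\geq\Lambda'\,r^{n-2}$ throughout and such that
$$\Psi=\eta+\frac{\Lambda'}{n-1}\,r^{n-1}\qquad\text{for }r\leq r_0/2.$$
The new graph becomes vertical at a radius $r_1$, where it forms the neck of a Delaunay hypersurface. Moreover, $r_1\to0$ as $\eta\to0$, and the height of the neck remains small.

On a short interval just before the neck, we decrease the curvature of the profile curve to zero so that it ends in a vertical line. Decreasing this curvature raises the mean curvature, while position and direction change as little as we please. So the mean curvature stays above $\Lambda$.

We do this at both ends of each arc with the same value of $r_1$. The two cylinders obtained are then joined by a tube around the arc whose radius is nearly constant and close to $r_1$. The mean curvature of this tube is $(1+o(1))\,(n-2)/r_1$ as $r_1\to0$.
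\end{proof}

\end{document}
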